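\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SET}{\mathsf{Set}}
\newcommand{\ORD}{\mathsf{Ord}}
\newcommand{\TOP}{\mathsf{Top}}
\newcommand{\DLAT}{\mathsf{DLat}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Distributive spaces and Mycielski's problem]{Distributive spaces and Mycielski's problem for lattices, groups and rings}
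\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mycielski asked in 1964 whether every equationally compact algebra is a retract of a compact Hausdorff algebra. This is true for modules, Boolean algebras and semilattices, and false for semigroups. We show that it is false for distributive lattices, for groups and for commutative rings, and that it holds in a variety of Heyting algebras if and only if the variety is prelinear. We also separate the natural candidates for an ordered version of the duality between distributive spaces and frames.
\end{abstract}

\maketitle

\section*{Introduction}

Several classical dualities say that the retracts of free objects can be recognised by an internal condition. The model is the theorem of \citet{Gle}: a compact Hausdorff space is a retract of the Stone--\v{C}ech compactification of a set exactly when it is extremally disconnected. \citet{Hof} found the corresponding statement for four filter monads on $\TOP$. The algebras whose structure map splits, which he calls \emph{distributive spaces}, are singled out by a disconnectedness condition, and they are dual to frames because frames are the retracts of topologies. For prime filters there is a third base category, lying between sets and spaces, and the picture is as follows.

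\begin{center}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Base & Algebras & Split algebras are dual to & Internal description\\
\hline
$\SET$ & compact Hausdorff & retracts of powersets & complete Boolean algebras\\
$\TOP$ & stably compact & retracts of topologies & frames\\
$\ORD$ & ordered compact & retracts of down-set lattices & ?\\
\hline
\end{tabular}
\smallskip
\end{center}

The missing entry leads to an old problem. An algebra is \emph{equationally compact} if a system of equations with coefficients in it, in any number of unknowns, is solvable whenever its finite subsystems are. For a bounded distributive lattice $L$, each of the following conditions implies the next one.
\begin{enumerate}
\item[(I)] $L$ is a retract of the lattice of down-sets of an ordered set.
\item[(II)] $L$ is a retract of a compact Hausdorff topological lattice.
\item[(III)] $L$ is equationally compact.
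\item[(IV)] $L$ and $L^\op$ are frames.
\end{enumerate}
For Boolean algebras all four mean completeness. By \citep[Theorem 4.2]{Hof}, (IV) says that the Priestley space of $L$ and its order dual are both distributive. \citet{Kel} showed that (IV) is the case of (III) with one unknown, and Nauryzbaev that it covers two unknowns. \citet{Weh}, whose paper is the closest to ours and discusses these results, solved a problem of Gr\"atzer by showing that (IV) does not cover three unknowns.

Whether (III) implies (II) is the question which \citet{Myc} posed for arbitrary algebras:
\begin{quote}
\emph{Is every equationally compact algebra a retract of a compact Hausdorff algebra?}
\end{quote}
The answer is positive for abelian groups and modules (see \citep{War}), for Boolean algebras \citep{Weg} and for semilattices \citep{BF}. \citet{Tay69} gave the first counterexample, based on graphs of large chromatic number, and later one among semigroups \citep{Tay72}. We refer to \citep{Wen} for a survey and to \citep{Hal} for partial positive results on rings. To our knowledge the question has remained open for lattices, distributive or not, for groups and for rings.

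We answer it in the negative for all of these. Our main result, Theorem \ref{thm:main}, gives an equationally compact distributive lattice which is not a retract of any compact Hausdorff lattice. It is the frame of measurable subgraphs of a Cayley graph of the Cantor group. The edges of this graph are so evenly spread that solutions of finite subsystems can be merged by means of weak limits. On the other hand, the graph has no odd cycles and no measurable bipartition. This lets us define, by lattice equations, a loopless graph of infinite chromatic number, which is impossible in a retract of a compact lattice.

In Section \ref{sec:sep} we show that (II) does not imply (I), and that no fixed number of unknowns suffices for (III). Theorem \ref{thm:heyting} determines all varieties of Heyting algebras in which Mycielski's question has a positive answer. The last section treats groups and commutative rings by a separate and shorter argument, which linearises Taylor's graph.

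\section{Split algebras and systems of equations}

We use the axiom of choice freely. A \emph{compact algebra} is an algebra with a compact Hausdorff topology in which the operations are continuous. An algebra $A$ is a \emph{retract} of $K$ if there are homomorphisms $i:A\to K$ and $r:K\to A$ with $r\cdot i=1_A$; no continuity is involved. Equations over $A$ may always have coefficients in $A$. By Tychonoff's theorem compact algebras are equationally compact, and this property passes to retracts. We call $A$ \emph{$n$-compact} if every finitely solvable system in at most $n$ unknowns is solvable.

We regard $A$ as a subalgebra of each of its ultrapowers $A^\U$. The next lemma is the easy half of a criterion of \citet{Weg}.

\begin{lemma}\label{lem:ultra}
If every ultrapower of $A$ retracts onto $A$, then $A$ is equationally compact. If any $n$ elements of any ultrapower lie in a subalgebra which contains $A$ and retracts onto it, then $A$ is $n$-compact.
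\end{lemma}
\begin{proof}
Choose a solution of each finite subsystem. Let $\U$ be an ultrafilter on the set of finite subsystems such that each equation belongs to almost all of them. The chosen solutions form a solution in $A^\U$, and a retraction carries it to $A$.
\end{proof}

A relation on $A$ is \emph{definable} if it is a projection of the solution set of a finite system. Definable relations are closed under finite conjunction and existential quantification. Our obstruction is the one found by \citet{Tay69}.

\begin{lemma}\label{lem:taylor}
Let $A$ be a retract of a compact algebra and let $R\subseteq A\times A$ be definable and irreflexive. Then $A$ has a finite colouring in which $R$-related elements have different colours.
\end{lemma}
\begin{proof}
Let $r:K\to A$ be a retraction with $K\supseteq A$ compact. The system defining $R$ defines a closed relation $R'\supseteq R$ on $K$. It is irreflexive because $r$ maps $R'$ into $R$. Hence $K$ is covered by open sets $O$ with $(O\times O)\cap R'=\varnothing$, and finitely many of them suffice.
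\end{proof}

\begin{definition}
An algebra $A$ satisfies the \emph{local-global principle} if every finite system which is solvable in all finite quotients of $A$ is solvable in $A$.
\end{definition}

\begin{proposition}\label{prop:lg}
An algebra $A$ is a retract of a product of finite algebras if and only if it is equationally compact and satisfies the local-global principle. The factors can then be taken to be quotients of $A$.
\end{proposition}
\begin{proof}
Let $A$ be a retract of such a product. It is equationally compact. A system solvable in all finite quotients of $A$ is solvable in each factor, hence in the product, hence in $A$.

Conversely, let $h:A\to P$ be the canonical map to the product of all finite quotients. Take an unknown $x_p$ for each $p\in P$, the equations $x_{h(a)}=a$ for $a\in A$, and the equations $x_{f(p_1,\dots,p_k)}=f(x_{p_1},\dots,x_{p_k})$ for all operations $f$. This system is solved in $P$ by $x_p=p$, so it is solvable in every finite quotient of $A$. Therefore it is finitely solvable in $A$, hence solvable, and a solution is a left inverse of $h$.
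\end{proof}

The prime filter monad on $\ORD$ is induced by the dual adjunction with the category $\DLAT$ of bounded distributive lattices, in which an ordered set $P$ goes to its lattice $\Down P$ of down-sets. Its algebras are the ordered compact Hausdorff spaces \citep{Fla}. The argument of \citep[Section 4]{Hof}, based on \citep{RW}, shows that its split algebras are dual to the retracts of the lattices $\Down P$.

\begin{corollary}\label{cor:dual}
A bounded distributive lattice satisfies \textup{(I)} if and only if it is equationally compact and satisfies the local-global principle. These lattices form a full subcategory of $\DLAT$ which is dually equivalent to the category of split algebras for the prime filter monad on $\ORD$.
\end{corollary}
\begin{proof}
A product of finite distributive lattices $\Down P_i$ is the down-set lattice of $\coprod_i P_i$. Conversely, $\Down P$ is the inverse limit of its finite quotients $\Down Q$, for $Q\subseteq P$ finite. So it is compact and satisfies the local-global principle. Now apply Proposition \ref{prop:lg}.
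\end{proof}

\section{Frames of measurable subgraphs}

A \emph{measured graph} $\Gamma$ consists of probability spaces $X$ of vertices and $E$ of edges, together with measure preserving maps $s,t:E\to X$. Let $B$ and $C$ be the complete Boolean algebras of measurable sets modulo null sets of $X$ and $E$. For $a\in B$ we write $[a]=s^{-1}a\wedge t^{-1}a$ for the set of edges spanned by $a$, and we put
\[
\Sub\Gamma=\{(a,e)\in B\times C\mid e\le[a]\}.
\]
The maps $s^{-1},t^{-1}:B\to C$ preserve all suprema and infima. Hence $\Sub\Gamma$ is a complete sublattice of $B\times C$ and satisfies (IV). Its Heyting implication is
\begin{equation}\label{eq:imp}
(a,e)\to(b,f)=\bigl(a\to b,\;(e\to f)\wedge[a\to b]\bigr).
\end{equation}
An ultrapower $(\Sub\Gamma)^\U$ has the same description in terms of $B^\U$ and $C^\U$. We construct retractions with the theorem of \citet{Sik}: a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.

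\begin{lemma}\label{lem:ext}
Let $B\subseteq B'\subseteq B^\U$ be a subalgebra and $r:B'\to B$ a Boolean retraction such that
\begin{equation}\label{eq:star}
s^{-1}a\wedge t^{-1}b\wedge e=0\quad\Longrightarrow\quad s^{-1}r(a)\wedge t^{-1}r(b)\wedge e=0
\end{equation}
for all $a,b\in B'$ and $e\in C$. Then the Heyting algebra $\{(a,e)\in(\Sub\Gamma)^\U\mid a\in B'\}$ retracts onto $\Sub\Gamma$.
\end{lemma}
\begin{proof}
The Boolean coproduct of $B'$, $B'$ and $C$ maps to $C^\U$ by $s^{-1}$, $t^{-1}$ and the inclusion. It maps to $C$ by $s^{-1}\cdot r$, $t^{-1}\cdot r$ and the identity. Each of its elements is a finite join of meets of three elements, one from each factor. So by \eqref{eq:star} the kernel of the first map is contained in that of the second. Sikorski's theorem gives a retraction $r':C^\U\to C$ with $r'\cdot s^{-1}=s^{-1}\cdot r$ and $r'\cdot t^{-1}=t^{-1}\cdot r$ on $B'$. By \eqref{eq:imp}, $(a,e)\mapsto(r(a),r'(e))$ is a Heyting retraction.
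\end{proof}

The \emph{density} $\delta(a)\in L^\infty(X)$ of $a=(a_i)_i\in B^\U$ is the weak$^*$ limit along $\U$ of the characteristic functions $1_{a_i}$. The map $\delta$ is non-negative and finitely additive, $\delta(1)=1$, and $\delta(a\wedge c)=\delta(a)1_c$ for $c\in B$. We define $\delta:C^\U\to L^\infty(E)$ in the same way. Statements about measurable functions are meant almost everywhere.

\begin{definition}
A measured graph is \emph{$\lambda$-mixing} if, for all ultrafilters $\U$ and all $a,b\in B^\U$,
\[
\bigl|\,\delta(s^{-1}a\wedge t^{-1}b)-(\delta(a)\circ s)\,(\delta(b)\circ t)\,\bigr|\le\lambda.
\]
\end{definition}

\begin{proposition}\label{prop:compact}
Let $\Gamma$ be $\lambda$-mixing.
\begin{enumerate}
\item If $\lambda=0$, then every ultrapower of the Heyting algebra $\Sub\Gamma$ retracts onto it. Hence $\Sub\Gamma$ is equationally compact, as a Heyting algebra and as a lattice.
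\item If $\lambda<4^{-n}$, then $\Sub\Gamma$ is $n$-compact.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Lemmas \ref{lem:ultra} and \ref{lem:ext}. The premise of \eqref{eq:star} implies that $\delta(s^{-1}a\wedge t^{-1}b)$ vanishes on $e$. Therefore \eqref{eq:star} holds for $a$ and $b$ as soon as this density is positive on $s^{-1}r(a)\wedge t^{-1}r(b)$.

(1) The elements of density $0$ form an ideal of $B^\U$ which meets $B$ only in $0$. By Sikorski's theorem some retraction $r:B^\U\to B$ vanishes on this ideal. If $c\in B$ is the zero set of $\delta(a)$, then $\delta(a\wedge c)=0$, and so $r(a)\wedge c=0$. Thus $\delta(a)$ is positive on $r(a)$, for every $a$. Since $\lambda=0$, the required positivity follows.

(2) The vertex sets of $n$ elements of $(\Sub\Gamma)^\U$ generate a subalgebra of $B^\U$ with atoms $a_1,\dots,a_m$, where $m\le2^n$. Their densities add up to $1$, so there is a partition $b_1,\dots,b_m$ of $X$ with $\delta(a_i)\ge2^{-n}$ on $b_i$. Let $B'$ be generated by $B$ and the $a_i$. For $c\in B$, $c\wedge a_i=0$ implies $c\wedge b_i=0$. Hence
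\[
r\Bigl(\bigvee_i c_i\wedge a_i\Bigr)=\bigvee_i c_i\wedge b_i\qquad(c_i\in B)
\]
defines a retraction $B'\to B$. It suffices to check \eqref{eq:star} for $a=a_i$ and $b=a_j$, because factors from $B$ can be absorbed into $e$. On $s^{-1}b_i\wedge t^{-1}b_j$ the density in question is at least $4^{-n}-\lambda>0$.
\end{proof}

Our examples are Cayley graphs. Let $(V_n)_n$ be a sequence of non-zero finite vector spaces over $\F_2$, with probability measures $\sigma_n$. Characters take the values $\pm1$, and a hat denotes the Fourier transform. The \emph{bias} of $\sigma_n$ is $\lambda_n=\max_{\gamma\ne1}|\hat\sigma_n(\gamma)|$. Let $X=\prod_nV_n$, with Haar measure $\mu$, and let $\sigma=\prod_n\sigma_n$. The graph $\Gamma(\sigma)$ has vertex space $X$, edge space $(X\times X,\mu\times\sigma)$, and $s(x,k)=x$, $t(x,k)=x+k$. For real $f,g\in L^2(X)$ we have
\begin{equation}\label{eq:fourier}
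\iint f(x)\,g(x+k)\,d\mu(x)\,d\sigma(k)=\sum_\gamma\hat\sigma(\gamma)\hat f(\gamma)\hat g(\gamma).
\end{equation}
Moreover, $|\hat\sigma(\gamma)|\le\lambda_n$ whenever $\gamma$ is non-trivial on $V_n$.

\begin{lemma}\label{lem:mix}
$\Gamma(\sigma)$ is $\lambda$-mixing for $\lambda=\limsup_n\lambda_n$.
\end{lemma}
\begin{proof}
Let $\Ex_N$ be the conditional expectation, on $X$ or on $E$, with respect to the coordinates $n\le N$. Let $a,b\in B$. Fix these coordinates of $x$ and $k$, and apply \eqref{eq:fourier} on $\prod_{n>N}V_n$. Separating the trivial character and using the Cauchy--Schwarz inequality, we get
\[
\bigl|\,\Ex_N1_{s^{-1}a\wedge t^{-1}b}-((\Ex_N1_a)\circ s)\,((\Ex_N1_b)\circ t)\,\bigr|\le\sup_{n>N}\lambda_n .
\]
As $\Ex_N$ is given by finitely many integrals, this inequality passes to limits along $\U$. It thus holds for $a,b\in B^\U$, with densities in place of characteristic functions. Let $N\to\infty$ and use the martingale convergence theorem.
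\end{proof}

We call $c\in B$ \emph{independent} if $[c]=0$. The following is the familiar ratio bound of spectral graph theory.

\begin{lemma}\label{lem:ratio}
Let $\lambda_n\le\lambda$ for all $n$, and let $c$ be independent in $\Gamma(\sigma)$. Then $\mu(c)\le\lambda/(1+\lambda)$. If equality holds, then $\hat 1_c(\gamma)=0$ for all $\gamma\ne1$ with $\hat\sigma(\gamma)\ne-\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:fourier} and Parseval's identity,
\[
\sum_{\gamma\ne1}(\hat\sigma(\gamma)+\lambda)\,\hat1_c(\gamma)^2=\mu(c)\bigl(\lambda-(1+\lambda)\mu(c)\bigr),
\]
and every term on the left is non-negative.
\end{proof}

In any measured graph we identify $a\in B$ with the edgeless subgraph $(a,0)$. Then $B$ is the interval below $v=(1,0)$ in $\Sub\Gamma$; the symbol $\neg$ in the next proof refers to $B$. We say that $d\in B$ \emph{covers} $e\in C$ if $e\le s^{-1}d\vee t^{-1}d$. Thus $d$ covers all edges exactly when its complement is independent.

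\begin{lemma}\label{lem:cover}
Let $e\in C$, and suppose that $X$ has a finite measurable partition $(c_i)_i$ with $e\wedge[c_i]=0$ for all $i$. Then the set of those $d\in B$ which cover $e$ is definable in the lattice $\Sub\Gamma$.
\end{lemma}
\begin{proof}
We claim that $d\le v$ covers $e$ if and only if there are subgraphs $u_i,w_i$ with
\[
(1,e\wedge s^{-1}c_i)\le u_i\vee w_i,\qquad u_i\wedge v\le d\vee\neg c_i,\qquad w_i\wedge v\le d\vee c_i
\]
for all $i$. An edge of $e$ with source in $c_i$ has its target outside $c_i$. Hence its source is in $d$ if it belongs to $u_i$, and its target is in $d$ if it belongs to $w_i$. Conversely, if $d$ covers $e$, take for $u_i$ and $w_i$ the subgraphs spanned by $d\vee\neg c_i$ and $d\vee c_i$.
\end{proof}

\section{Mycielski's problem for distributive lattices}

We need a $0$-mixing Cayley graph without odd cycles. It comes from a measure with very thin support whose Fourier transform vanishes at infinity, as in \citep{Rud}. The finite factors are random Cayley graphs, as in \citep{AR}.

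\begin{lemma}\label{lem:random}
For every $n\ge2$ there are a finite $\F_2$-vector space $V_n$ with $|V_n|>n$ and a probability measure $\sigma_n$ on it, of bias at most $1/n$, whose support $K_n$ has the following property: if $\ell\le n^2$ is odd and $k_1,\dots,k_\ell\in K_n$, then $k_1+\dots+k_\ell\ne0$.
\end{lemma}
\begin{proof}
Choose $m=2n^2d$ vectors in $\F_2^d$, independently and uniformly, and let $\sigma_n$ be their empirical distribution. For $\gamma\ne1$, $\hat\sigma_n(\gamma)$ is an average of $m$ independent random signs. By Hoeffding's inequality its modulus exceeds $1/n$ with probability at most $2\exp(-m/(2n^2))=2\exp(-d)$. So the bias exceeds $1/n$ with probability at most $2^{d+1}\exp(-d)$. The probability that some non-empty subfamily of at most $n^2$ of the vectors has sum $0$ is at most $(m+1)^{n^2}2^{-d}$. Both bounds tend to $0$ as $d\to\infty$, so for large $d$ some choice avoids both events. A vanishing sum of odd length $\ell\le n^2$ would, after cancelling repeated terms in pairs, give such a subfamily.
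\end{proof}

For the rest of this section let $X=\prod_{n\ge2}V_n$ and $\sigma=\prod_{n\ge2}\sigma_n$ be built from Lemma \ref{lem:random}, and put
\[
H=\Sub\Gamma(\sigma).
\]
For $a,b\in B$ we write $a\mathrel{R}b$ if $a\wedge b=0$ and there are $d_0,d_1\in B$, each covering all edges, with $d_0\wedge d_1\le a\vee b$. In words, $a$ and $b$ are disjoint, and the graph becomes measurably bipartite when they are removed.

\begin{lemma}\label{lem:R}
The relation $R$ is definable in the lattice $H$, and it is irreflexive.
\end{lemma}
\begin{proof}
The fibres of $X\to V_2$ are independent because $0\notin K_2$. So $R$ is definable by Lemma \ref{lem:cover}. If $a\mathrel{R}a$, then $a=0$ and there are two disjoint sets covering all edges. But each such set has measure at least $2/3$, by Lemma \ref{lem:ratio} with $\lambda=1/2$.
\end{proof}

We now use the theorem of \citet{Lov}: if $N\ge2\ell\ge2$ and the $\ell$-element subsets of an $N$-element set are coloured so that disjoint sets have different colours, then at least $N-2\ell+2$ colours occur. \citet{Kri} used it in a related way to separate topological from measurable recurrence.

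\begin{lemma}\label{lem:kneser}
In every finite colouring of $H$, some $R$-related elements have the same colour.
\end{lemma}
\begin{proof}
Let $n$ be even, $N=|V_n|$ and $\ell=(N-n)/2$. For $S\subseteq V_n$ put $a_S=\{x\in X\mid x_n\in S\}$. Let $S,S'\subseteq V_n$ be disjoint sets of size $\ell$, and let $T$ be the set of the remaining $n$ elements. Join $x,y\in T$ if $x+y\in K_n$. By Lemma \ref{lem:random} this graph has no loops and no odd cycles, so $T$ is the union of two sets $T_0,T_1$ containing no joined pair. The complements $d_0,d_1$ of $a_{T_0},a_{T_1}$ cover all edges of $\Gamma(\sigma)$, and $d_0\wedge d_1=a_S\vee a_{S'}$. Hence $a_S\mathrel{R}a_{S'}$. By Lov\'asz's theorem, a colouring which separates $R$-related elements needs at least $n+2$ colours, and $n$ is arbitrarily large.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The distributive lattice $H$ is equationally compact, even as a Heyting algebra, and $(H,\wedge,\vee)$ is not a retract of any compact algebra.
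\end{theorem}
\begin{proof}
By Lemma \ref{lem:mix} the graph $\Gamma(\sigma)$ is $0$-mixing, so the first assertion follows from Proposition \ref{prop:compact}. The second follows from Lemmas \ref{lem:taylor}, \ref{lem:R} and \ref{lem:kneser}.
\end{proof}

Every non-trivial variety of lattices contains the distributive ones, which gives:

\begin{corollary}
Mycielski's question has a negative answer in every non-trivial variety of lattices.
\end{corollary}

\section{Two further separations}\label{sec:sep}

The example of \citet{Weh} is $2$-compact and not equationally compact. We first extend this to any number of unknowns.

\begin{theorem}
For every $n\ge1$ there is an $n$-compact distributive lattice which is not equationally compact.
\end{theorem}
\begin{proof}
Let $V$ be an $\F_2$-vector space of finite size $m>4^n+1$. Put $X=\prod_{i\ge1}V$ and $\lambda=1/(m-1)$. Let $\sigma^0$ be the product of the uniform measures on $V\setminus\{0\}$. Then $\hat\sigma^0(\gamma)=(-\lambda)^k$ if $\gamma$ is non-trivial in exactly $k$ coordinates. For $j\ge1$ obtain $\sigma^j$ by replacing the $j$-th factor with the point mass at $0$. Let $\Gamma$ have vertex space $X$ and, as edge space, the disjoint union of the edge spaces $E_j$ of $\Gamma(\sigma^j)$, $j\ge0$, with weights $2^{-j-1}$. The mixing inequality can be checked on each $E_j$, so $\Gamma$ is $\lambda$-mixing by Lemma \ref{lem:mix}. By Proposition \ref{prop:compact}, $\Sub\Gamma$ is $n$-compact.

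For $i\ne j$, the fibres of the $i$-th coordinate span no edge of $E_j$. By Lemma \ref{lem:cover} there is a system of lattice equations saying that $d_1\wedge\dots\wedge d_m=0$ and that each $d_l$ covers each $E_j$. It is finitely solvable: take the complements of the fibres of a coordinate different from the finitely many $j$ involved.

Suppose that the whole system has a solution. The complement $c$ of some $d_l$ has measure at least $1/m=\lambda/(1+\lambda)$, and it is independent in $\Gamma(\sigma^0)$. By Lemma \ref{lem:ratio},
\[
1_c(x)=\frac1m+\sum_{i\ge1}f_i(x_i)
\]
in $L^2(X)$, where the $f_i$ have mean zero. Some $f_j$ is not constant. The sum of two independent non-constant random variables takes at least three values, so $\sum_{i\ne j}f_i(x_i)$ is constant. Thus $c$ depends only on $x_j$, and every edge of $E_j$ which starts in $c$ ends in $c$. Then $d_l$ does not cover $E_j$, a contradiction.
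\end{proof}

\citet{Law} constructed a compact distributive lattice without non-constant continuous homomorphisms to $[0,1]$. Condition (I) allows discontinuous maps, and can fail nevertheless.

\begin{theorem}
There is a compact metrisable distributive lattice which is not a retract of any lattice of down-sets.
\end{theorem}
\begin{proof}
Let $X=\prod_{n\ge2}V_n$ be built from Lemma \ref{lem:random}, and fix $z=(z_n)_n$ with $z_n\in K_n$. For $q\ge2$ let $\tau_q$ be the product measure whose $n$-th factor is the point mass at $0$ if $n<q$, and the translate of $\sigma_n$ by $z_n$ if $n\ge q$. Then $|\hat\tau_q(\gamma)|\le1/n$ whenever $\gamma$ is non-trivial on $V_n$ and $n\ge q$. Consequently convolution with $\tau_q$ is a compact operator on $L^2(X)$, and convolution with $\tau_2$ fixes only the constants.

Let $D\subseteq L^2(X)$ consist of those $f:X\to[0,1]$ which satisfy, for all $q\ge2$,
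\[
|f(x+y)-f(x)|\le1/q\qquad\text{for $(\mu\times\tau_q)$-almost all }(x,y).
\]
This is a closed sublattice, stable under $f\mapsto1-f$ and under $f\mapsto f^z=f(\,\cdot+z)$. It is totally bounded because $\|f-\tau_q*f\|_2\le1/q$ for $f\in D$. The lattice operations of $L^2(X)$ are continuous, so
\[
M=\{(f_1,f_2,f_3,f_4)\in D^4\mid f_1\vee f_2\le f_3,\ f_1^z\vee f_2\le f_4\}
\]
is a compact metrisable distributive lattice. By Corollary \ref{cor:dual} it suffices to show that the following system violates the local-global principle in $M$:
\begin{align*}
u\wedge u'&=0, & u\vee u'&=(0,1,1,1), & u\wedge(0,0,1,0)&=w\wedge(0,0,1,0),\\
w\wedge w'&=0, & w\vee w'&=(1,0,1,1), & u\wedge(0,0,0,1)&=w'\wedge(0,0,0,1).
\end{align*}

In a solution all components are $\{0,1\}$-valued. The inequalities defining $M$, applied to all four unknowns, give $u_2=u_3=u_4$, $w_1=w_3$ and $w_1^z=w_4$. The last two equations then give $w_1=1-w_1^z$. But a $\{0,1\}$-valued member of $D$ is fixed by convolution with $\tau_2$, hence constant. So there is no solution in $M$.

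A finite quotient of $M$ is determined by finitely many bounded homomorphisms $h_j:M\to2$. By the prime ideal theorem, extend them to the lattice of all classes of measurable maps $X\to[0,1]^4$. The clopen sets $O$ with $h_j(1_O,1_O,1_O,1_O)=1$ form an ultrafilter, so they are the clopen neighbourhoods of a point $p_j$. Two maps which agree near $p_j$ have the same image under $h_j$. Suppose that some $f\in D$ is $\{0,1\}$-valued and satisfies $f^z=1-f$ near every $p_j$, and put $g=1-f$. Then
\[
u=(0,f,f,f),\quad u'=(0,g,g,g),\quad w=(f,0,f,f^z),\quad w'=(g,0,g,g^z)
\]
lie in $M$ and satisfy the equations near every $p_j$. So they solve the system in the quotient.

It remains to find $f$. Let $Z$ be the compact set of those $y\in X$ for which each $y_n$ is a sum of at most $n$ elements of $z_n+K_n$. If $z$ were a sum of $r$ elements of $Z$, then each $K_n$ would have a vanishing sum of odd length at most $2rn+1$. This is impossible for large $n$. Hence there is a linear map $\chi:X\to\F_2$ with $\chi(Z)=0$ and $\chi(z)=1$. Divide the points $p_j$ and $p_j+z$ into sets $S_0$ and $S_1$ according to the value of $\chi$; translation by $z$ exchanges these sets. The compact sets $S_0+Z$ and $S_1$ are disjoint, and they remain so under some projection $\pi:X\to\prod_{n\le N}V_n$.

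In this finite group, let a step of type $q$, where $2\le q\le N$, add an element of $\pi(\supp\tau_q)$ and have length $1/q$. Let $f(x)$ be the minimum of $1$ and the path distance from $\pi(x)$ to $\pi(S_0)$. Then $f\in D$, the conditions for $q>N$ being trivial. A path of length less than $1$ has fewer than $n$ steps of types $q\le n$, and only these change the $n$-th coordinate. Its total displacement therefore lies in $\pi(Z)$. Hence $f=0$ near $S_0$ and $f=1$ near $S_1$, as required.
\end{proof}

Together with Theorem \ref{thm:main}, this shows that no two of the conditions (I)--(IV) are equivalent.

\section{Varieties of Heyting algebras}

A Heyting algebra is \emph{prelinear} if it satisfies $(x\to y)\vee(y\to x)=1$; it then also satisfies $\neg x\vee\neg\neg x=1$. Quotients of Heyting algebras correspond to filters, and a finite system is equivalent to a single equation $p(\bar x)=1$. We write $A_\bot$ for $A$ with a new least element adjoined; this construction extends to homomorphisms.

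Write $a\prec b$ if $a\le b$ and $b\to a=a$. This relation is transitive, and $a\prec a$ holds only for $a=1$. For fixed $a$, the elements $b$ with $a\prec b$ form a filter which contains every $x\vee(x\to a)$. We call $A$ \emph{$h$-layered} if there are $0=d_0\prec d_1\prec\dots\prec d_h=1$ with $d_{k+1}\le x\vee(x\to d_k)$ for all $x\in A$ and $k<h$. This property passes to quotients.

\begin{lemma}\label{lem:layer1}
Let $A$ be an equationally compact Heyting algebra in which $p(\bar x)=1$ has no solution. Then it has no solution in some $h$-layered quotient of $A$, for some $h$.
\end{lemma}
\begin{proof}
For $a\in A$, the system consisting of $a\prec y$ and of $y\le b$ for all $b$ with $a\prec b$ is finitely solvable. So there is a least $a^+$ with $a\prec a^+$. Put $d_0=0$ and $d_{k+1}=d_k^+$. The quotient of $A$ by the filter ${\uparrow}d_h$ is $h$-layered.

Suppose that the equation is solvable in all these quotients, that is, for every $h$ some value of $p$ lies above $d_h$. Take a cardinal $\kappa>|A|$. The system
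\[
y_\xi\le p(\bar x),\qquad y_\xi\prec y_\eta\qquad(\xi<\eta<\kappa)
\]
is finitely solvable by means of the $d_k$, hence solvable. In a solution $y_\xi=y_\eta$ for some $\xi<\eta$. Then $y_\xi=1$ and $p(\bar x)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layer2}
Every $h$-layered prelinear Heyting algebra satisfies the local-global principle.
\end{lemma}
\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Suppose that $p(\bar x)=1$ has no solution in $A$. After dividing by a filter maximal among those containing no value of $p$, we may assume that it has a solution in every proper quotient. Then $A$ is not a product of two non-trivial algebras, so its only complemented elements are $0$ and $1$. As $\neg x\vee\neg\neg x=1$, every $x\ne0$ satisfies $\neg x=0$, and hence $x\ge d_1$. Also $d_1\ne0$, since $0\prec d_1$. Thus $A\cong A'_\bot$, where $A'={\uparrow}d_1$ is prelinear and $(h-1)$-layered.

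Let $S$ be a set of unknowns. Set those in $S$ equal to $0$ and let the others range over $A'$. By induction on terms, $p$ becomes either the constant $0$ or a polynomial $p_S$ over $A'$, and the same reduction is valid in $Q_\bot$ for every quotient $Q$ of $A'$. None of the finitely many equations $p_S=1$ is solvable in $A'$. By the induction hypothesis each is unsolvable in a finite quotient. Intersecting the corresponding filters gives one finite quotient $Q$ in which all are unsolvable. Then $p(\bar x)=1$ has no solution in the finite quotient $Q_\bot$ of $A$.
\end{proof}

\begin{theorem}\label{thm:heyting}
For a variety $\mathcal V$ of Heyting algebras the following are equivalent.
\begin{enumerate}
\item Every equationally compact member of $\mathcal V$ is a retract of a compact algebra.
\item Every equationally compact member of $\mathcal V$ is a retract of a product of finite members of $\mathcal V$.
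\item Every member of $\mathcal V$ is prelinear.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{lem:layer1} and \ref{lem:layer2} and Proposition \ref{prop:lg} give (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Assume that (3) fails. Let $J=\{(\alpha,\beta,\varepsilon)\in2^3\mid\varepsilon\le\alpha\wedge\beta\}$ be the algebra of subgraphs of one edge. We recall the standard argument that $\mathcal V$ contains $J$ or $J_\bot$.

If $a\to b=b$, $b\to a=a$ and $a\vee b\ne1$, then $\{a\wedge b,a,b,a\vee b,1\}$ is a copy of $J$ closed under $\wedge$, $\vee$ and $\to$. If $\neg x\vee\neg\neg x\ne1$ in some member of $\mathcal V$, then $a=\neg x$ and $b=\neg\neg x$ give a subalgebra $J$. Otherwise take a subdirectly irreducible member with $a=x\to y$, $b=y\to x$ and $a\vee b\ne1$. In this algebra $1$ is join-irreducible, so $\neg c=0$ for all $c\ne0$. Adding $0$ to the copy of $J$ gives a subalgebra $J$ or $J_\bot$.

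Let $H$ be the algebra of Theorem \ref{thm:main}. By \eqref{eq:imp}, every Boolean homomorphism $\varphi:C\to2$ gives a Heyting homomorphism
\[
H\to J,\qquad(a,e)\mapsto(\varphi(s^{-1}a),\varphi(t^{-1}a),\varphi(e)),
\]
and these separate the points of $H$. So $H$ embeds in a power of $J$, and $H_\bot$ in a power of $J_\bot$. Hence $\mathcal V$ contains $H$ or $H_\bot$. The ultrapowers $(H^\U)_\bot$ of $H_\bot$ retract onto it by Proposition \ref{prop:compact}, so $H_\bot$ is equationally compact. It is not a retract of a compact algebra, because $(H,\wedge,\vee)$ is a retract of $(H_\bot,\wedge,\vee)$. In both cases (1) fails.
\end{proof}

\section{Groups and rings}

By \citet{Erd}, for each $n\ge3$ there is a finite simple graph $Y_n$ with chromatic number at least $n$ and no cycle of length at most $n$. Following \citet{Tay69}, let $Y$ be the disjoint union of these graphs. An ultrapower $Y^\U$ is the disjoint union of $Y$ and a graph without cycles. The latter is bipartite and can be mapped to a single edge. So there is a graph retraction $\rho:Y^\U\to Y$.

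Fix a prime $p$, and let $E$ be the set of ordered pairs of adjacent vertices of $Y$. Let $V$ and $U$ be the $\F_p$-vector spaces with bases $Y$ and $E$. For $e=(x,y)\in E$ put $d_e=x-y\in V$, and define
\[
N=\Bigl\{\sum_e\alpha_e\,d_e\otimes e\Bigm|\sum_e\alpha_e=0\Bigr\}\subseteq V\otimes U,\qquad W=(V\otimes U)/N.
\]
Let $\beta:V\times U\to W$ be the canonical bilinear map. The element $\omega=\beta(d_e,e)$ does not depend on $e$. It is not zero, because the tensors $d_e\otimes e$ are linearly independent.

\begin{lemma}\label{lem:bilinear}
For every ultrafilter $\U$ there are linear retractions $r_V$, $r_U$, $r_W$ of $V^\U$, $U^\U$, $W^\U$ onto $V$, $U$, $W$ such that $r_W(\beta^\U(x,u))=\beta(r_V(x),r_U(u))$ for all $x\in V^\U$ and $u\in U^\U$.
\end{lemma}
\begin{proof}
As $\F_p$ is finite, finitely many vectors of an ultrapower are linearly independent exactly when their components are so for almost all indices. In particular $Y^\U\subseteq V^\U$ and $E^\U\subseteq U^\U$ are linearly independent. So the maps given by $\rho$ on vertices and edges extend to linear retractions $r_V$ and $r_U$. Writing a tensor with independent first factors, we also see that the canonical map $V^\U\otimes U^\U\to(V\otimes U)^\U$ is injective.

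We claim that $\sum_{i=1}^m\beta^\U(x_i,u_i)=0$ implies $\sum_{i=1}^m\beta(r_V(x_i),r_U(u_i))=0$. For almost all indices $j$ we have
\[
\sum_{i=1}^m x_{ij}\otimes u_{ij}=\sum_e\alpha_{ej}\,d_e\otimes e,\qquad\sum_e\alpha_{ej}=0.
\]
If $\alpha_{ej}\ne0$, then comparing the coefficients of $e$ shows that $d_e$ lies in the span of $x_{1j},\dots,x_{mj}$. So at most $2p^m$ terms on the right are non-zero. After shrinking the set of indices within $\U$, the list of non-zero coefficients does not depend on $j$. By the injectivity just noted,
\[
\sum_i x_i\otimes u_i=\sum_l\alpha_l\,d_{e_l}\otimes e_l
\]
in $V^\U\otimes U^\U$, for finitely many $e_l\in E^\U$ and scalars with $\sum_l\alpha_l=0$. The map $r_V\otimes r_U$ sends this tensor to $\sum_l\alpha_l\,d_{\rho(e_l)}\otimes\rho(e_l)\in N$, which proves the claim.

The required formula therefore defines a linear map $r_W$ on the span of the values of $\beta^\U$. This span contains $W$, and there $r_W$ is the identity. Extend $r_W$ linearly to $W^\U$.
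\end{proof}

Let $A=\F_p\oplus V\oplus U\oplus W$ be the unital $\F_p$-algebra in which $xu=ux=\beta(x,u)$ for $x\in V$ and $u\in U$, and all other products between $V$, $U$ and $W$ vanish. It is a commutative local ring whose maximal ideal has cube zero. Let $G=V\times U\times W$ be the group with multiplication
\[
(x,u,w)(x',u',w')=(x+x',\,u+u',\,w+w'+\beta(x,u')).
\]
It is nilpotent of class two, and it has exponent $p$ if $p$ is odd.

\begin{theorem}
The countable commutative ring $A$ and the countable group $G$ are equationally compact, and neither is a retract of a compact algebra.
\end{theorem}
\begin{proof}
The ultrapowers of $A$ and $G$ arise from $\beta^\U$ by the same constructions. By Lemma \ref{lem:bilinear} they retract onto $A$ and $G$, so Lemma \ref{lem:ultra} applies.

In $A$, relate $a$ to $b$ if $(a-b)c=\omega$ for some $c$. In $G$, relate $a$ to $b$ if $ab^{-1}c=(0,0,\omega)\,c\,ab^{-1}$ for some $c$. Both relations are definable, and both are irreflexive since $\omega\ne0$. For an edge $e=(x,y)$, the first relates $x$ to $y$ by means of $c=e$. The second relates $(x,0,0)$ to $(y,0,0)$ by means of $c=(0,e,0)$. As $Y$ has infinite chromatic number, Lemma \ref{lem:taylor} completes the proof.
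\end{proof}

\end{document}
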